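\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Radon stationary measures for random walks\\ on $\T^d\times\R^k$ and $G/\Lambda\times\R^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

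\begin{document}
\maketitle

\begin{abstract}
We determine the ergodic Radon stationary measures of a random walk on $\T^d\times\R^k$ acting by a strongly irreducible semigroup of automorphisms on the first factor and by translations on the second. No moment, centering or recurrence assumption is made, and $k$ is arbitrary. Each such measure is a homogeneous invariant measure multiplied by an exponential. For a finitely supported, centered, Zariski-dense walk on $G/\Lambda\times\R^k$, with $G$ simple and $\Lambda$ any lattice, we prove invariance and homogeneity for every $k$.
\end{abstract}

\section*{Introduction}

Let $\mu$ be a probability measure on a group acting on a locally compact space. A Radon measure $\nu$ on that space is \emph{stationary} if $\nu=\int g_*\nu\,d\mu(g)$. It is \emph{ergodic} if it spans an extremal ray of the cone of stationary Radon measures. On homogeneous spaces of finite volume, stationary probability measures have been classified for large families of walks by Bourgain, Furman, Lindenstrauss and Mozes \cite{BFLM} and by Benoist and Quint \cite{BQ1,BQ2}. In infinite volume, the basic example is the product of such a space with a line.

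\begin{thm*}[B\'enard \cite{Be}]
Let $\mu$ be a finitely supported probability measure on $SL_d(\Z)$ generating a strongly irreducible semigroup $\Gamma$, and let $\chi:\Gamma\to\R$ be a morphism with $\int\chi\,d\mu=0$. For the action $g(x,t)=(gx,t+\chi(g))$, every ergodic stationary Radon measure on $\T^d\times\R$ is invariant and homogeneous.
\end{thm*}

Strong irreducibility means that no finite union of nonzero proper subspaces of $\R^d$ is invariant. A measure is homogeneous if its support is an orbit of its stabilizer. The recurrence of the real coordinate is used throughout the proof. B\'enard points out that the argument adapts to $G/\Lambda\times\R^k$, with $G$ simple and $k\le2$, and that transience is an obstacle when $k\geq3$.

On the torus itself, moment conditions have recently been removed.

\begin{thm*}[Frisch--Vigdorovich {\cite[Corollary 1.6]{FV}}]
Let $d\ge2$, let $\Gamma$ be a strongly irreducible subgroup of $GL_d(\Z)$, and let $\mu$ be a probability measure whose support generates $\Gamma$ as a semigroup. Then every stationary probability measure on $\T^d$ is invariant.
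\end{thm*}

If the added coordinate is discrete and recurrent, this theorem can be applied to a first return walk. In the transient case there is no such walk.

We remove from B\'enard's theorem the finite support, the centering and the restriction to one real coordinate. The translation may also be random given the matrix. Thus $\mu$ is a measure on pairs $(g,z)$, acting by $(g,z)(x,t)=(gx,t+z)$. We write $\Gamma$ for the semigroup generated by the support of its first marginal, and $Z_\mu$ for the closed group generated by the support of the second. We call $\mu$ \emph{centered} if $z$ is integrable with mean zero.

\begin{thmA}
Let $d\ge2$, $k\ge1$, and let $\mu$ be any probability measure on $GL_d(\Z)\times\R^k$ such that $\Gamma$ is strongly irreducible. The ergodic stationary Radon measures on $\T^d\times\R^k$ are exactly the measures $e^{-\psi(t)}d\nu_0(x,t)$, where $\psi$ is a linear form with $\int e^{\psi(z)}d\mu(g,z)=1$, and $\nu_0$ is
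\begin{itemize}
\item either a Haar measure on a translate of $\T^d\times Z_\mu$,
\item or the invariant Radon measure, unique up to a scalar, on the closure of the orbit of a point of $(\Q^d/\Z^d)\times\R^k$ under the group generated by $\supp\mu$.
\end{itemize}
If $\mu$ is centered, they are all invariant and homogeneous.
\end{thmA}

The second theorem settles the case $k\ge3$ raised in \cite{Be}.

\begin{thmB}
Let $G$ be a connected noncompact simple real Lie group with finite center, $\Lambda$ a lattice in $G$, and $k\geq1$. Let $\mu$ be a finitely supported probability measure on $G\times\R^k$ such that $\Ad\Gamma$ is Zariski dense in $\Ad G$. If $\mu$ is centered, every ergodic stationary Radon measure on $G/\Lambda\times\R^k$ is invariant and homogeneous.

Without centering, the description of Theorem A holds for the measures whose projection to $\R^k$ is Radon, with $G/\Lambda$ in place of $\T^d$ and points with finite $\Gamma$-orbit in place of rational points.
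\end{thmB}

The condition on the projection is automatic when $\Lambda$ is cocompact, and it cannot be dropped in general. We prove Theorem A with any second countable locally compact abelian group in place of $\R^k$, and for many reducible semigroups. It fails for the Heisenberg group. Some condition on the tail of $\mu$ is to be expected in Theorem B, since heavy-tailed counterexamples on $G/\Lambda$ are announced in \cite{FV}.

Our substitute for recurrence is exchangeability: permuting the steps of the walk does not change the total translation. On the torus we combine it with the idea of \cite{FV}, which is to read a word inserted in the walk through a character of the ring of matrices, and to apply the theorem of He and de Saxc\'e \cite{HS} to an auxiliary walk. Here only anagrams of one word can be compared, so the identity matrix is not available. An anagram of unusually small norm takes its place. On $G/\Lambda$, exchangeability gives a positive dimension, and we conclude with the effective equidistribution theorem from the preprint of B\'enard and He \cite{BH}. That preprint is not used for Theorem A.

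\medskip
\emph{Section 1} states the general classification and derives Theorems A and B.

\emph{Section 2} represents a stationary measure by exchangeable trajectories.

\emph{Section 3} treats the product of a finite set with an abelian group.

\emph{Section 4} constructs the anagrams that we need.

\emph{Section 5} describes exchangeable trajectories on the torus.

\emph{Sections 6 and 7} describe them on $G/\Lambda$.

\emph{Section 8} bounds the mass of the cusps for a centered walk.

\emph{Section 9} completes the proof. The appendix gives the two counterexamples.

\section{First considerations}

We state the classification in the generality in which it will be proved.

\medskip
\noindent{\bf Notation.} Let $Z$ be a second countable locally compact abelian group. The walk takes place on $X\times Z$. We write $\cA$ for the support of the first marginal of $\mu$, and keep the notation $\Gamma$, $Z_\mu$. There are two settings.

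\begin{itemize}
\item[(T)] $X=\T^d$ and $\mu$ is a probability measure on $GL_d(\Z)\times Z$. The Zariski closure $G$ of $\Gamma$ in $GL_d(\R)$ is semisimple, and no nonzero vector of $\R^d$ has a bounded $\Gamma$-orbit. Let $G^\circ$ be the Zariski identity component. We denote by $\cC$ the set of rational translates of the subtori whose tangent space is $G^\circ$-invariant.
\item[(S)] $X=G/\Lambda$ is as in Theorem B and $\mu$ is a probability measure on $G\times Z$. The set $\cA$ is finite and $\Ad\Gamma$ is Zariski dense in $\Ad G$. The set $\cC$ consists of $X$ and of the singletons with finite $\Gamma$-orbit.
\end{itemize}

The set $\cC$ is countable (for (S), see Lemma \ref{finorb}), and $\Gamma$ permutes it with finite orbits. Each $Y\in\cC$ has a Haar probability measure $m_Y$.

Let $\Omega\subseteq\cC$ be a $\Gamma$-orbit, and let $H_\Omega$ be the closed subgroup of $\mathrm{Sym}(\Omega)\times Z$ generated by the image of $\supp\mu$. It acts properly on $\Omega\times Z$. Each orbit $\cO=H_\Omega(Y_0,t_0)$ therefore carries an invariant Radon measure $\eta_\cO$, unique up to a scalar. Let $\mathcal E_\mu$ be the set of continuous morphisms $\psi:Z_\mu\to\R$ with $\int e^{\psi(z)}d\mu=1$. For $\psi\in\mathcal E_\mu$, set
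\[
\nu_{\cO,\psi}=\int_{\cO}m_Y\otimes\delta_t\;e^{-\psi(t-t_0)}\,d\eta_\cO(Y,t).
\]
An element $(g,z)$ of $\supp\mu$ multiplies this measure by $e^{\psi(z)}$, so it is stationary.

\begin{thm}\label{main}
In setting (T) or (S), the ergodic stationary Radon measures on $X\times Z$ whose projection to $Z$ is Radon are exactly the positive multiples of the measures $\nu_{\cO,\psi}$.
\end{thm}

The projection is always Radon when $X$ is compact. The next statement gives another such case.

\begin{prop}\label{cusp}
In setting (S), assume that $Z=\R^k$ and that $\mu$ is finitely supported and centered. Then every stationary Radon measure has a Radon projection to $\R^k$.
\end{prop}

\begin{proof}[Proof of Theorems A and B]
Let $\Gamma\subseteq GL_d(\Z)$ be strongly irreducible, with $d\ge2$. Its Zariski closure is semisimple \cite[Lemme 8.5]{BQ1}. The vectors with bounded orbit form an invariant subspace, which is proper since $\Gamma$ is infinite. So (T) holds, and $\cC$ consists of $\T^d$ and of the rational points. A continuous morphism from a closed subgroup of $\R^k$ to $\R$ extends to a linear form. If $\mu$ is centered, the equality case of Jensen's inequality gives $\mathcal E_\mu=\{0\}$. Both theorems now follow from Theorem \ref{main} and Proposition \ref{cusp}.
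\end{proof}

When $X$ is a point, the classification is classical, and we shall use it.

\begin{thm*}[Choquet--Deny \cite{CD,De}]
Let $\tau$ be a probability measure on $Z$, let $Z_\tau$ be the closed group generated by its support, and let $dt$ be a Haar measure on $Z_\tau$. The extremal Radon solutions of $\tau*m=m$ are the multiples of the translates of the measures $e^{-\psi(t)}dt$, where $\psi:Z_\tau\to\R$ is a continuous morphism with $\int e^\psi d\tau=1$. Every Radon solution is an integral of these.
\end{thm*}

\section{Exchangeable trajectories}

This section removes the group $Z$ from the problem. Only a symmetry of the past of the walk is retained.

\medskip
We regard $\cA$ as an alphabet. A word acts through the product of its letters. Two words are \emph{anagrams} if they differ by a permutation of their letters. From now on $q$ is a probability measure on $\cA$ that charges every letter, and $q(w)$ is the product of the masses of the letters of $w$.

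Let $\Gamma$ act by Borel bijections on a standard Borel space $W$. A \emph{$q$-trajectory} in $W$ is a pair of random sequences $b=(b_n)_{n\ge1}$ and $(y_n)_{n\ge0}$ such that:
\begin{enumerate}
\item the letters $b_n$ are independent with law $q$;
\item $y_{n-1}=b_ny_n$;
\item for every $n$, the law of $(b,y_n)$ is unchanged by permutations of $b_1,\dots,b_n$.
\end{enumerate}
We write $A_n=b_1\cdots b_n$, so that $y_0=A_ny_n$. Given (1), condition (3) says that the conditional law of $y_n$ given $b$ is a symmetric function of $b_1,\dots,b_n$.

\begin{lem}\label{repr}
Let $\nu$ be a stationary measure on $W\times Z$ with Radon projection to $Z$. Let $\varphi\in C_c(Z)$ be nonnegative with $\int\varphi(t)d\nu=1$. Then $\int\delta_y\,\varphi(t)\,d\nu(y,t)$ is an average of laws of $y_0$ for $q$-trajectories, with varying $q$.
\end{lem}

\begin{proof}
Write $\xi_i=(b_i,z_i)$, and consider the measures
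\[
\varphi(z_1+\dots+z_n+t_n)\,d\mu(\xi_1)\cdots d\mu(\xi_n)\,d\nu(y_n,t_n).
\]
By stationarity, they are probability measures and are consistent under $(y_{n-1},t_{n-1})=\xi_n(y_n,t_n)$. Kolmogorov's theorem gives a process that satisfies (2), and $y_0$ has the required law. It satisfies (3) because the densities are symmetric.

Decompose the projection of $\nu$ as $\int m_\alpha\,d\pi(\alpha)$ by the Choquet--Deny theorem, with exponents $\psi_\alpha\in\mathcal E_\mu$. The law of $(\xi_1,\dots,\xi_n)$ is
\[
\int\big(e^{\psi_\alpha(z)}\mu\big)^{\otimes n}\,m_\alpha(\varphi)\,d\pi(\alpha).
\]
Hence $b$ is a mixture of i.i.d.\ sequences whose laws $q$ charge every letter. The law $q$ is recovered from the frequencies of the letters, which finite permutations do not change. Conditioning on $q$ gives (1) and preserves (2) and (3).
\end{proof}

\begin{lem}\label{oper}
Consider a $q$-trajectory.
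\begin{itemize}
\item[(a)] Conditionally on $(b_1,\dots,b_n)=w$, the sequences $(b_{n+i})$, $(y_{n+i})$ form a $q$-trajectory. Its law depends only on the anagram class of $w$.
\item[(b)] Let $D$ be an event of positive probability which, for every $n$, is determined by $y_n,b_{n+1},b_{n+2},\dots$ Conditioning on $D$ gives a $q$-trajectory.
\item[(c)] Two $q$-trajectories with the same letters, independent given $b$, form a $q$-trajectory in the product space.
\end{itemize}
\end{lem}

\begin{proof}
Points (a) and (c) follow from (3). In (b), conditioning preserves (3). The function $\PP(D\mid b)$ is invariant under finite permutations, hence constant by the Hewitt--Savage law. So (1) is preserved as well.
\end{proof}

For a stationary probability measure, inserting a fixed word late in the walk does not change the limit measures \cite{GR}. This is the starting point of \cite{FV}. The following version holds for trajectories.

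\begin{lem}[Insertion]\label{insert}
Consider a $q$-trajectory and a set $S$ of mutually anagram words. There are random pairs $(A'_N,y'_N)\in\Gamma\times W$ such that, for every $w\in S$ and every bounded Borel function $f$,
\[
\EE f(A'_N\,w\,y'_N)\longrightarrow\EE f(y_0)\qquad(N\to\infty).
\]
\end{lem}

\begin{proof}
Let $\ell$ be the length of the words, and let $D_{N,w}$ be the event $(b_{N+1},\dots,b_{N+\ell})=w$. By (3), the law of $(A_N,y_{N+\ell})$ given $D_{N,w}$ does not depend on $w\in S$. Give $(A'_N,y'_N)$ this law. The left side is then $\EE(f(y_0)\mid D_{N,w})$. Approximate $\EE(f(y_0)\mid b)$ in $L^1$ by a function of finitely many letters. That function is independent of $D_{N,w}$ for large $N$, and $\PP(D_{N,w})=q(w)$ is a positive constant. The convergence follows.
\end{proof}

\section{Finite case}

We now replace $X$ by a finite orbit $\Omega\subseteq\cC$.

\begin{prop}\label{finite}
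The ergodic stationary Radon measures on $\Omega\times Z$ are exactly the positive multiples of the measures $e^{-\psi(t-t_0)}\eta_\cO$, with $\psi\in\mathcal E_\mu$.
\end{prop}

\begin{proof}
View $\mu$ as a measure on $\mathrm{Sym}(\Omega)\times Z$. For independent steps $\xi_i$, let $N\ge1$ be the first time at which $\xi_1\cdots\xi_N$ is a pure translation, and let $\tau$ be the law of this translation.

Every stationary Radon measure $\eta$ satisfies $\tau*\eta=\eta$. Indeed, iterate the stationarity equation up to time $\min(N,n)$, and test against a nonnegative $\varphi\in C_c(Z)$. The contribution of $\{N>n\}$ is a constant multiple of the probability of this event for the process of Lemma \ref{repr}. It tends to $0$, because the letters are a mixture of i.i.d.\ sequences and $\mathrm{Sym}(\Omega)$ is finite.

Let $\Sigma$ be the semigroup generated by $\supp\mu$. Cutting a word at its successive returns shows that the pure translations in $\Sigma$ lie in $Z_\tau$. So the image of $\Sigma$ modulo $Z_\tau$ consists of elements of finite order. It is therefore a group, and it embeds in $\mathrm{Sym}(\Omega)$. Thus $Z_\tau$ has finite index in $H_\Omega$ and in $Z_\mu$.

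Suppose that $\eta$ is ergodic. It is carried by one orbit $\cO$, since the action is proper. For every Borel set $B\subseteq Z$, the measure $\tau_{|B}*\eta$ is stationary and at most $\eta$, so it is a multiple of $\eta$. Normalizing and shrinking $B$ to a point $z\in\supp\tau$, we find that $\delta_z*\eta$ is a multiple of $\eta$. Hence $\delta_z*\eta=e^{\psi(z)}\eta$ on $Z_\tau$, for a continuous morphism $\psi$. It extends uniquely to $Z_\mu$. We can then write
\[
\eta=f\,e^{-\psi(t-t_0)}\eta_\cO ,
\]
with $f$ a function on the finite set $\cO/Z_\tau$. Stationarity reads $f(u)=\int e^{\psi(z)}f((g,z)^{-1}u)\,d\mu$. Summing over $u$ gives $\psi\in\mathcal E_\mu$. The maximum principle then shows that $f$ is constant.

Conversely, let $\eta_0=e^{-\psi(t-t_0)}\eta_\cO$ with $\psi\in\mathcal E_\mu$, and let $\eta\le\eta_0$ be stationary. Both measures are fixed by $\tau$. On each $Z_\tau$-orbit, $\eta_0$ is extremal for this property by the Choquet--Deny theorem. So $\eta=f\eta_0$ with $f$ as above, and again $f$ is constant.
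\end{proof}

\section{Anagrams}

We show that one anagram class is rich enough to generate a Zariski dense group, and that it can contain words of very different norms.

\subsection{Reminders on semisimple groups}

Let $G'$ be a connected semisimple linear real Lie group, with Cartan projection $\kappa$ and Iwasawa cocycle $\sigma$. Let $p$ be a finitely supported probability measure that generates a Zariski dense subgroup. In the statements below, $g$ has law $p^{*n}$.

\begin{itemize}
\item[(R1)] Every Zariski dense subgroup contains a finitely generated Zariski dense subgroup \cite[Theorem 3]{Ti}.
\item[(R2)] The Lyapunov vector $\sigma_p$ lies in the open Weyl chamber, and $(\kappa(g)-n\sigma_p)/\sqrt n$ converges in law to a nondegenerate Gaussian \cite[\S4.5]{BQclt}.
\item[(R3)] An irreducible representation $V$ of highest weight $\omega$ has a norm for which $\|h\|_V=e^{\omega(\kappa(h))}$ for all $h\in G'$. Its top Lyapunov exponent is $\lambda_V=\omega(\sigma_p)$. If the image is unbounded, $\omega$ is positive on the open chamber \cite[Chapters 8 and 10]{BQbook}.
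\item[(R4)] Let $\eps>0$. Each of $\|\kappa(g)-n\sigma_p\|$, $\|\sigma(g,\xi)-n\sigma_p\|$ and $|\log\|gv\|-n\lambda_V|$ exceeds $\eps n$ with exponentially small probability, uniformly in the flag $\xi$ and the unit vector $v\in V$ \cite[Chapters 13 and 14]{BQbook}.
\end{itemize}

\subsection{Two lemmas}

Given elements $\gamma_1,\dots,\gamma_r$ of a group, let $S_j$ be the set of words in which each $\gamma_i$ occurs exactly $j$ times. Let $\Delta_j$ be the group generated by the $w^{-1}w'$ with $w,w'\in S_j$.

\begin{lem}\label{anag}
We have $\Delta_j\subseteq\Delta_{j+1}$ and $\gamma_i^{-1}\Delta_j\gamma_i\subseteq\Delta_{j+1}$. If the $\gamma_i$ generate a Zariski dense subgroup of $G'$, then $\Delta_j$ is Zariski dense for large $j$.
\end{lem}

\begin{proof}
Let $u$ be a word containing each letter other than $\gamma_i$ once. For $w\in S_j$, the words $u\gamma_iw$ and $uw\gamma_i$ are in $S_{j+1}$. This gives the inclusions. The Zariski closure of $\bigcup_j\Delta_j$ is thus normalized by the $\gamma_i$, so it is normal. It contains the commutators $(\gamma_i\gamma_l)^{-1}\gamma_l\gamma_i$. The quotient is then commutative, connected and semisimple, hence trivial. We conclude by (R1).
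\end{proof}

\begin{lem}[Slow word]\label{slow}
Consider finitely many irreducible representations $V$ of $G'$ with unbounded image. There are $n_0\geq1$, a word $s$ of length $n_0$ in $\supp p$, and $\alpha\in(0,1)$ such that $\|s\|_V\le e^{\alpha n_0\lambda_V}$ for each of them.
\end{lem}

\begin{proof}
By (R2), for large $n_0$ there is such a word $s$ for which $n_0\sigma_p-\kappa(s)$ lies in the open chamber. Apply (R3).
\end{proof}

\section{Case of the torus}

In this section we work in setting (T) and prove the following.

\begin{prop}\label{torus}
For every $q$-trajectory in $\T^d$, the law $\zeta$ of $y_0$ is a convex combination of the measures $m_Y$, $Y\in\cC$.
\end{prop}

\subsection{Characters of the ring of matrices}

We use the following case of \cite[Theorem 1.1]{HS}.

\begin{thm*}[He--de Saxc\'e]
Let $p$ be a finitely supported probability measure on $GL_D(\Z)$. Assume that it generates a Zariski connected semisimple algebraic group with no nonzero bounded orbit in $\R^D$, and let $E'$ be the algebra spanned by this group. Write $\R^D=\bigoplus V_i$, where $V_i$ is the sum of the simple submodules with top Lyapunov exponent $\lambda_i$. For every $\alpha'\in(0,1)$ there is $C$ with the following property.

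Let $a\in\Z^D\setminus\{0\}$, $\eps\in(0,\frac12)$ and $n\ge C\log(\|a\|/\eps)$. If the Fourier coefficient of $p^{*n}*\delta_x$ at $a$ has modulus at least $\eps$, then $x=x'+x''+\sum v_i$ modulo $\Z^D$, where $x'$ is rational with denominator at most $(\|a\|/\eps)^C$, $x''\in(aE')^\perp$, $v_i\in V_i$ and $\|v_i\|\le e^{-\alpha'n\lambda_i}$.
\end{thm*}

Let $E\subseteq M_d(\R)$ be the span of $G^\circ$, and let $R=E\cap M_d(\Z)$. The ring $R$ spans $E$ and is normalized by $\Gamma$. Let $G'$ be the analytic identity component of $G$. It has finite index, so $\Gamma\cap G'$ is Zariski dense in $G^\circ$.

By (R1), we can choose $\gamma_1,\dots,\gamma_r\in\Gamma\cap G'$ generating a Zariski dense subgroup. Write each of them as a word in $\cA$. Take $S=S_j$ with $\Delta_j$ Zariski dense, and let $p$ be the law of the product of a uniform word of $S$. For each $n$, the elements of $S^n$ are anagrams as words in $\cA$, and their products are units of $R$.

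For an additive morphism $\theta:M_d(\Z)\to\R/\Z$, set
\[
\widehat p_n(\theta)=\int e^{2\pi i\theta(g)}\,dp^{*n}(g).
\]
We have $\theta(M)=\mathrm{tr}(Mx)$ for some $x\in M_d(\R)/M_d(\Z)$. Apply the theorem to the action of $p$ on this torus by left multiplication, with $a$ the trace. Take $s,n_0,\alpha$ from Lemma \ref{slow} for the simple submodules of $M_d(\R)$, and fix $\alpha'\in(\alpha,1)$. Put
\[
e_n(M)=\max_i\|M_{|V_i}\|\,e^{-\alpha'n\lambda_i}.
\]
For $M\in R$ we have $\mathrm{tr}(Mx'')=0$. So for each $\eps\in(0,\frac12)$ there are an integer $Q$ and a constant $C$ such that, for all large $n$ and all $\theta$,
\begin{equation}\label{hs}
|\widehat p_n(\theta)|\ge\eps\quad\Longrightarrow\quad\dist\big(\theta(M),Q^{-1}\Z\big)\le C\,e_n(M)\ \text{ for all }M\in R.
\end{equation}
For fixed $M$, $e_n(M)$ tends to $0$. Since $\alpha<\alpha'$, so does $e_n(s^{n/n_0})$ along the multiples of $n_0$.

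\begin{lem}\label{hyper}
The probability $p^{*n}\{g:\theta(g)\in\Q/\Z\}$ tends to $0$, uniformly over the $\theta$ such that $\theta(R)\not\subseteq\Q/\Z$.
\end{lem}

\begin{proof}
The group $R_\theta=\{M\in R:\theta(M)\in\Q/\Z\}$ differs from $R$, and $M_d(\Z)/R_\theta$ is torsion free. So some morphism $h:M_d(\Z)\to\Z$ vanishes on $R_\theta$ but not on $R$. Fix a basis $(M_l)$ of $R$. One of the $h(M_l)$ is a nonzero integer. By \eqref{hs}, the set of $t\in[0,1]$ with $|\widehat p_n(th)|\ge\eps$ has measure at most $2CQ\max_le_n(M_l)$. Hence
\[
p^{*n}(R_\theta)\le p^{*n}\{h=0\}=\int_0^1\widehat p_n(th)\,dt\le\eps+2CQ\max_le_n(M_l).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{torus}}

We write frequencies as row vectors. For $x\in\T^d$, let
\[
L_x=\{u\in\Z^d:\ uMx\in\Q/\Z\text{ for all }M\in R\}.
\]
This is a primitive subgroup of $\Z^d$, stable under $R$. The Borel sets $X_L=\{x:L_x=L\}$ form a countable partition of $\T^d$. If $X_L$ is nonempty, the annihilator $T_L$ of $L$ is a subtorus in $\cC$, and $X_L\subseteq\Q^d/\Z^d+T_L$. It is therefore enough to show that $\zeta_{|X_L}$ is $T_L$-invariant, that is,
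\[
\int_{X_L}e^{2\pi i\,ux}\,d\zeta(x)=0\qquad\text{for every }u\notin L .
\]

Fix such a $u$ and an integer $n$. Apply Lemma \ref{insert} to $S^n$, and set $\theta_N(M)=uA'_NMy'_N$. For $w\in S^n$ we have $RA'_Nw=A'_NR$. So the event $D_N=\{A'_Nwy'_N\in X_L\}$ does not depend on $w$, and on this event $\theta_N(R)\not\subseteq\Q/\Z$. For every $w\in S^n$ and every bounded Borel function $f$ on $\R/\Z$,
\begin{equation}\label{ins}
\int_{X_L}f(ux)\,d\zeta(x)=\lim_{N\to\infty}\EE\big[1_{D_N}f(\theta_N(w))\big].
\end{equation}

First take $f=1_{\Q/\Z}$, average over $w$, and let $n\to\infty$. Lemma \ref{hyper} gives
\begin{equation}\label{null}
\zeta\{x\in X_L:\ ux\in\Q/\Z\}=0 .
\end{equation}

Next, fix $\eps$, take $Q$ and $C$ as in \eqref{hs}, and let $\rho>0$. Choose a large multiple $n$ of $n_0$ such that the word $w_0=s^{n/n_0}\in S^n$ satisfies $Ce_n(w_0)\le\rho$. We use \eqref{ins} averaged over $w$, then \eqref{hs}, then \eqref{ins} for the single word $w_0$:
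\begin{align*}
\Big|\int_{X_L}e^{2\pi i\,ux}d\zeta\Big|
&=\lim_N\big|\EE[1_{D_N}\widehat p_n(\theta_N)]\big|\\
&\le\eps+\lim_N\PP\big(D_N,\ \dist(\theta_N(w_0),Q^{-1}\Z)\le\rho\big)\\
&=\eps+\zeta\{x\in X_L:\ \dist(ux,Q^{-1}\Z)\le\rho\}.
\end{align*}
By \eqref{null}, the last term tends to $0$ with $\rho$. Since $\eps$ is arbitrary, the proof is complete.\qed

\section{Non-degeneracy of the limit measures}

Until the end of Section 8 we work in setting (S). We show here that trajectories stay away from the cusps and from each other, and that their conditional laws given $b$ have no atoms outside the finite orbits. For stationary probability measures, statements of this kind are due to Benoist and Quint \cite{BQ1}.

\medskip
Fix $q$. Constants may depend on $X$ and $q$. Give $\g$ the Euclidean norm defined by a Cartan involution, $G$ the associated right invariant metric, and $X$ the quotient metric. We write $gv$ for $\Ad(g)v$. Let $M\ge e$ bound the norms $\|\Ad a^{\pm1}\|$, $a\in\cA$. The sets $S_j$ and groups $\Delta_j$ are now formed with the letters of $\cA$. Let $\mathfrak u$ be the sum of the positive root spaces, and set
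\[
r(x)=\min\big(1,\ \inf\{\|v\|:\ v\ne0,\ \exp(v)x=x\}\big).
\]
This is comparable to the injectivity radius $\mathrm{inj}(x)$ when either is small. The sets $\{r\ge\rho\}$ are relatively compact. There is $r_0>0$ with the following two properties.
\begin{itemize}
\item[(Z1)] For each $x$, the $v$ with $\|v\|\le r_0$ and $\exp(v)x=x$ lie in one conjugate of $\mathfrak u$. This is the Kazhdan--Margulis lemma \cite[Corollary 11.18]{Ra}.
\item[(Z2)] For all $x,x'$, at most one $v$ with $\|v\|\le r_0r(x)$ satisfies $\exp(v)x=x'$.
\end{itemize}

\subsection{Short vectors contract in the past}

There is $c\in(0,1)$, fixed from now on, with the following property. For large $\ell$, if $\mathfrak v\subseteq\g$ is a line or a subspace of a conjugate of $\mathfrak u$, then
\begin{equation}\label{ld}
q^{\otimes\ell}\{w:\ \|wv\|<e^{c\ell}\|v\|\text{ for some }v\in\mathfrak v\}\le e^{-3c\ell}.
\end{equation}
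For a line this is (R4). Consider the conjugate of $\mathfrak u$ given by a flag $\xi$, and let $\varrho$ be the sum of the positive roots with multiplicities. An element $g$ multiplies volumes in this subspace by $e^{\varrho(\sigma(g,\xi))}$. Its norm on $\bigwedge^{\dim\mathfrak u-1}\g$ is $e^{\varrho(\kappa(g))-\min_\beta\beta(\kappa(g))}$, where $\beta$ runs over the positive roots. The least singular value of $g$ on the subspace is at least the ratio of these two numbers. So \eqref{ld} follows from (R2) and (R4). The use of such an expansion to control the injectivity radius goes back to \cite{GLM}.

We need a slightly wider class than trajectories. Let $N\le\infty$. Random sequences $(b_n)_{n\le N}$, $(y_n)_{n\le N}$ with $y_{n-1}=b_ny_n$ form a \emph{$C_0$-chain} if, whenever $n+\ell\le N$:
\begin{itemize}
\item the law of $(b_{n+1},\dots,b_{n+\ell},y_{n+\ell})$ is invariant under permutations of the letters;
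\item the law of the word $w=(b_{n+1},\dots,b_{n+\ell})$ is at most $C_0e^{c\ell}q^{\otimes\ell}$.
\end{itemize}
A $q$-trajectory is a $1$-chain. The law of $y_{n+\ell}$ given $w$ depends only on the anagram class of $w$, and there are at most $(\ell+1)^{|\cA|}$ classes. Hence, for every Borel set $F$,
\begin{equation}\label{dom}
\PP\big((w,y_{n+\ell})\in F\big)\le C_0(\ell+1)^{|\cA|}e^{c\ell}\,\sup_y\,q^{\otimes\ell}\{w':(w',y)\in F\}.
\end{equation}

\begin{lem}\label{contr}
Let $(x_n,x'_n)_{n\le N}$ be a $C_0$-chain in $X\times X$. Assume that either
\begin{itemize}
\item[(i)] $x'_n=x_n$ for all $n$, or
\item[(ii)] $\PP(r(x_n)<\rho)\le C_0\rho^{\delta_0}$ for all $n$ and $\rho$, for some $\delta_0>0$.
\end{itemize}
There are $C,\delta>0$, depending on the chain only through $C_0$ and $\delta_0$, such that the following holds for each $\rho\in(0,1)$. Outside an event of probability at most $C\rho^\delta$, every $v$ with $\|v\|\le\rho$ and $\exp(v)x_0=x'_0$ satisfies
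\[
\|A_n^{-1}v\|\le\rho^{1/2}e^{-cn/2}\qquad\text{for all }n\le N.
\]
\end{lem}

\begin{proof}
We may assume that $\rho$ is small. Put $\ell_0=\lfloor|\log\rho|/(4\log M)\rfloor$, $\ell_i=\ell_0+i$ and $n_i=\ell_0+\dots+\ell_{i-1}$. Then
\begin{equation}\label{small}
\rho e^{-cn_i}\le M^{-4\ell_i}.
\end{equation}
When $n_{i+1}\le N$, let $\mathfrak v_i$ be the span of the vectors given by (Z1) in case (i), or by (Z2) in case (ii), for the pair at time $n_{i+1}$.

We discard the event that, for some $i$, the word $b_{n_i+1}\cdots b_{n_{i+1}}$ fails to expand $\mathfrak v_i$ by the factor $e^{c\ell_i}$. In case (ii) we also discard the event that $r(x_{n_{i+1}})<M^{-\ell_i}$ for some $i$. By \eqref{ld} and \eqref{dom}, the $i$-th events have probability exponentially small in $\ell_i$. So the total probability is at most $C\rho^\delta$.

The vector $v_n=A_n^{-1}v$ satisfies $\exp(v_n)x_n=x'_n$. We claim that $\|v_{n_i}\|\le\rho e^{-cn_i}$. If this holds for $i$, then \eqref{small} gives $\|v_{n_{i+1}}\|\le M^{-3\ell_i}\le r_0M^{-\ell_i}$. So $v_{n_{i+1}}\in\mathfrak v_i$, and the claim holds for $i+1$. Finally, for $n_i\le n\le\min(N,n_{i+1})$, \eqref{small} gives
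\[
\|v_n\|\le M^{\ell_i}\rho e^{-cn_i}\le M^{-\ell_i}\rho^{1/2}e^{-cn_i/2}\le\rho^{1/2}e^{-cn/2}.\qedhere
\]
\end{proof}

\subsection{There are no contracted vectors}

\begin{lem}\label{linear}
Let $V$ be a nontrivial irreducible representation of $\Ad G$. There is no $q$-trajectory in $V\setminus\{0\}$.
\end{lem}

\begin{proof}
Take $S=S_j$ with $\Ad\Delta_j$ Zariski dense, and let $U=S^{\dim V}$. For $v\neq0$, let $V_i$ be the span of $S^iv$. If $\dim V_{i+1}=\dim V_i$, then $wV_i=V_{i+1}$ for all $w\in S$. In that case $V_i$ is $\Delta_j$-invariant, hence equal to $V$. It follows that $Uv$ spans $V$. By compactness there is $c_1>0$ such that
\[
\max_{u,u'\in U}\|AuBu'v\|\ge c_1\|A\|\,\|B\|\,\|v\|\qquad(A,B\in\mathrm{End}\,V,\ v\in V).
\]

Suppose that there is a trajectory. Choose $K$ such that $\PP(\|y_0\|\notin[K^{-1},K])<1/(|U|^2+1)$, and fix $u_0\in U$. Let $w,w'$ be any two anagrams. The words $uwu'$, for $u,u'\in U$, and the word $u_0w'u_0$ are mutually anagram. By Lemma \ref{insert} and a union bound, there are $A$ and $v$ such that all the $\|Auwu'v\|$ and $\|Au_0w'u_0v\|$ lie in $[K^{-1},K]$. Hence
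\[
\|w\|_V\le c_1^{-1}K^2\|u_0\|_V^2\,\|w'\|_V .
\]
Apply Lemma \ref{slow} to the uniform measure on $S$. Take $w'=s^i$, and take $w\in S^{in_0}$ of maximal norm, so that $\|w\|_V\ge e^{in_0\lambda_V}$. The inequality fails for large $i$.
\end{proof}

\begin{lem}\label{stable}
For a $q$-trajectory $(x_n,x'_n)$ in $X\times X$, there is almost surely no $v\ne0$ such that $\exp(v)x_0=x'_0$ and $A_n^{-1}v\to0$.
\end{lem}

\begin{proof}
Let $\mathfrak s_n$ be the set of $v$ such that $(b_{n+1}\cdots b_m)^{-1}v\to0$ as $m\to\infty$. It is a Lie subalgebra, and $b_n\mathfrak s_n=\mathfrak s_{n-1}$. Its elements are ad-nilpotent, because their conjugates accumulate at $0$. So $\exp$ identifies $\mathfrak s_n$ with a simply connected nilpotent subgroup.

The set $\{v\in\mathfrak s_n:\exp(v)x_n=x_n\}$ is the logarithm of a discrete subgroup. By Malcev's theory \cite[Chapter II]{Ra}, the additive group $D_n$ that it generates is discrete. The rank of $D_n$ does not depend on $n$.

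Suppose that this rank equals $j\ge1$ with positive probability, and condition on this event by Lemma \ref{oper}(b). Let $y_n=(e_1\wedge\dots\wedge e_j)^{\otimes2}$, where $(e_i)$ is a basis of $D_n$. This vector does not depend on the basis, and it is determined by $x_n,b_{n+1},b_{n+2},\dots$ So $(y_n)$ is a $q$-trajectory of nonzero vectors in $(\bigwedge^j\g)^{\otimes2}$. Decompose this representation into irreducible ones. Since $y_n=A_n^{-1}y_0\to0$, the trivial components of $y_n$ vanish. Conditioning on a nontrivial component being nonzero contradicts Lemma \ref{linear}.

Thus $D_n=\{0\}$ almost surely, and at most one $v_n\in\mathfrak s_n$ satisfies $\exp(v_n)x_n=x'_n$. If it existed and were nonzero with positive probability, conditioning would give a $q$-trajectory in $\g\setminus\{0\}$. Lemma \ref{linear} excludes this too.
\end{proof}

\begin{cor}\label{tight}
There are $C,\delta>0$ such that, for every $q$-trajectory in $X\times X$, every $n$ and every $\rho>0$,
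\[
\PP\big(r(x_n)<\rho\big)\le C\rho^\delta,\qquad\PP\big(0<d(x_n,x'_n)\le\rho\big)\le C\rho^\delta .
\]
\end{cor}

\begin{proof}
By Lemma \ref{oper}(a) we may take $n=0$. The first bound follows from Lemmas \ref{contr}(i) and \ref{stable}, applied to $(x_n,x_n)$. It allows us to use Lemma \ref{contr}(ii), which gives the second bound together with Lemma \ref{stable}.
\end{proof}

\subsection{Atoms}

A finite invariant set $O$ carries a \emph{uniform trajectory}: take $o_0$ uniform in $O$ and independent of $b$, and let $o_n=A_n^{-1}o_0$.

\begin{lem}\label{finorb}
Fix $J\geq1$, and let $O_j$ be the set of points whose $\Delta_j$-orbit has at most $J$ elements. For large $j$, the set $O_j$ is finite and $\Gamma$-invariant. In particular, only countably many points have a finite $\Gamma$-orbit.
\end{lem}

\begin{proof}
Let $\Ad\Delta_j$ be Zariski dense. As $\Delta_j$ is finitely generated, the intersection $\Delta'$ of its subgroups of index at most $J$ has finite index. So $\Delta'$ is finitely generated and Zariski dense, and it fixes $O_j$ pointwise. Its fixed set is closed. It is also discrete: if $x$ and $\exp(v)x$ are fixed and $v$ is small, then the generators fix $v$, so $v=0$.

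Apply Corollary \ref{tight} to the uniform trajectory on a $\Delta_j$-orbit in $O_j$, with a finite generating set of $\Delta_j$ as alphabet. Each point has mass at least $1/J$, so $r$ is bounded below on $O_j$. Hence $O_j$ is finite. By Lemma \ref{anag}, $O_{j+1}\subseteq O_j$ and $aO_{j+1}\subseteq O_j$ for $a\in\cA$. The sequence therefore stabilizes at an invariant set.
\end{proof}

\begin{prop}[Non-degeneracy]\label{nondeg}
Let $(x_n)$ be a $q$-trajectory in $X$ such that $\Gamma x_0$ is almost surely infinite. Then the conditional law $\zeta_b$ of $x_0$ given $b$ has almost surely no atom.
\end{prop}

\begin{proof}
The measure $(A_n^{-1})_*\zeta_b$ is symmetric in $b_1,\dots,b_n$. By the Hewitt--Savage law, the largest mass $\alpha$ of an atom of $\zeta_b$ is almost surely constant. Suppose that $\alpha>0$. The number $J$ of atoms of mass $\alpha$ is constant too. Let $F_n(b)$ be the set of atoms of mass $\alpha$ of $(A_n^{-1})_*\zeta_b$. Take $j$ as in Lemma \ref{finorb}, put $O=O_j$, and let $\ell$ be the length of the words of $S_j$.

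For $w\in S_j$, let $b^{N,w}$ be the sequence $b$ with its letters $N+1,\dots,N+\ell$ replaced by $w$. Its law is at most $q(w)^{-1}$ times the law of $b$. Approximating $F_0$ by functions of finitely many letters, we see that $F_0(b^{N,w})\to F_0(b)$ in probability for the Hausdorff distance $d_H$. The set $Y_N=F_{N+\ell}(b^{N,w})$ does not depend on $w$ and is symmetric in $b_1,\dots,b_N$. Since $F_0(b^{N,w})=A_NwY_N$, we obtain
\begin{equation}\label{close}
d_H(A_NwY_N,A_Nw'Y_N)\to0\quad\text{in probability, for }w,w'\in S_j .
\end{equation}

List $Y_N=\{y^1,\dots,y^J\}$ according to a fixed Borel order on $X$. For all $i,i',w,w'$, the pairs
\[
b_{n+1}\cdots b_N\,(wy^i,w'y^{i'}),\qquad 0\le n\le N,
\]
form a $1$-chain. The first coordinate belongs to $F_n(b^{N,w})$, so its law is at most $(\alpha q(w))^{-1}$ times that of $x_n$. By Corollary \ref{tight}, hypothesis (ii) of Lemma \ref{contr} holds uniformly in $N$. That lemma turns \eqref{close} into
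\[
d_H(wY_N,w'Y_N)\to0\quad\text{in probability}.
\]
The same bound shows that $Y_N$ lies in a fixed compact set with probability close to $1$. A set $Y$ of at most $J$ points with $wY=w'Y$ for all $w,w'\in S_j$ is contained in $O$. By compactness, $O$ is nonempty and $\max_{y\in Y_N}d(y,O)\to0$ in probability.

The event $b=b^{N,w}$ has probability $q(w)$. On it, $x_{N+\ell}\in Y_N$ with conditional probability $J\alpha$. So, for every $\rho>0$,
\[
\liminf_n\PP\big(d(x_n,O)\le\rho\big)\ge q(w)J\alpha .
\]
Now couple $(x_n)$ with the uniform trajectory $(o_n)$ on $O$, as in Lemma \ref{oper}(c). Since $x_n\notin O$, Corollary \ref{tight} gives $\PP(d(x_n,O)\le\rho)\le C|O|\rho^\delta$. This is a contradiction for small $\rho$.
\end{proof}

\section{From positive dimension to the Haar measure}

We follow the scheme of \cite{BH}: positive dimension, then almost full dimension, then smoothing. The anagram classes only cost a polynomial factor.

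\begin{prop}\label{simple}
For every $q$-trajectory in $G/\Lambda$, the law of $x_0$ is a convex combination of the measures $m_Y$, $Y\in\cC$.
\end{prop}

We use \cite[Theorem 1.2]{BH} at the scale $e^{-n}$.

\begin{thm*}[B\'enard--He]
For every $\delta\in(0,1]$ there is $\eps>0$ such that the following holds for large $n$. Let $\zeta$ be a probability measure on $X$ with $\zeta(B(x,\rho))\le\rho^\delta$ for all $x$ and all $\rho\in[e^{-n},e^{-\eps n}]$. Then, for every $f$ with $\|f\|_\infty+\mathrm{Lip}(f)\le1$,
\[
|q^{*n}*\zeta(f)-m_X(f)|\le e^{-\eps n}+2\zeta\{\mathrm{inj}\le e^{-\eps n}\}.
\]
\end{thm*}

We also use exponential mixing \cite[\S2.4]{KM}. There is $\delta'>0$ such that, if $f$ is a real function in $C_c^\infty(X)$ minus its mean, then
\begin{equation}\label{mix}
\Big|\int f(gx)f(x)\,dm_X(x)\Big|\le C_f\|\Ad g\|^{-\delta'}\qquad(g\in G).
\end{equation}

\begin{proof}[Proof of Proposition \ref{simple}]
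Let $\mathcal S$ be the set of laws of $x_0$ for the $q$-trajectories with $\Gamma x_0$ almost surely infinite. By Lemmas \ref{oper}(b) and \ref{finorb}, it suffices to show that every $\zeta\in\mathcal S$ equals $m_X$. The constants below are uniform on $\mathcal S$. By Lemma \ref{oper}(a),
\begin{equation}\label{dec}
\zeta=\sum_I\sum_{w\in I}q(w)\,w_*\zeta_I\ \le\ \sum_Iq^{*n}*\zeta_I ,
\end{equation}
where $I$ runs over the anagram classes of words of length $n$, and $\zeta_I\in\mathcal S$.

\emph{Positive dimension.} Take two copies of the trajectory, independent given $b$. By Proposition \ref{nondeg} they are almost surely distinct. Corollary \ref{tight} gives
\[
\zeta(B(x,\rho))^2\le\EE\big[\zeta_b(B(x,\rho))^2\big]\le C(2\rho)^\delta .
\]

\emph{Full dimension.} The theorem of B\'enard and He now applies to each $\zeta_I$, with the exponent $\min(1,\delta/4)$. Its error term is exponentially small by Corollary \ref{tight}. Test the inequality in \eqref{dec} against a $\rho^{-1}$-Lipschitz function lying between $1_{B(x,\rho)}$ and $1_{B(x,2\rho)}$. With $n$ a large multiple of $|\log\rho|$, we get for small $\rho$
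\begin{equation}\label{full}
\zeta(B(x,\rho))\le C|\log\rho|^{|\cA|}\rho^{\dim X}.
\end{equation}

\emph{Smoothing.} Let $f$ be as in \eqref{mix}, and put $f_I(x)=\sum_{w\in I}q(w)f(wx)$. Then $\zeta(f)=\sum_I\zeta_I(f_I)$. We have $\sum_I\|f_I\|_\infty\le C$ and $\sum_I\mathrm{Lip}(f_I)\le CM^n$. Let $\rho=M^{-2n}$. Restrict $\zeta_I$ to $\{\mathrm{inj}\ge\rho\}$, which removes a mass of at most $C\rho^\delta$. Then convolve with the normalized Haar measure on the ball of radius $\rho$ in $G$. By \eqref{full}, the result has density at most $Cn^{|\cA|}$. Therefore
\[
|\zeta(f)|\le CM^{-n}+CM^{-2\delta n}+Cn^{|\cA|}\sum_I\|f_I\|_{L^2(m_X)} .
\]
By \eqref{mix},
\[
\|f_I\|_{L^2(m_X)}^2\le C_f\sum_{w,w'\in\cA^n}q(w)q(w')\,\|\Ad(ww'^{-1})\|^{-\delta'} .
\]
For each $w'$, choose a unit vector $v$ with $\|w'^{-1}v\|\ge1$, and apply \eqref{ld} to the line $\R w'^{-1}v$. This shows that the sum is exponentially small in $n$. There are polynomially many classes $I$, so $\zeta(f)=0$.
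\end{proof}

\section{Control of the cusps}

We prove Proposition \ref{cusp}. A visit to any compact set at time $n$ will be compared with a visit to one fixed compact set at a later time.

\medskip
Here we take $\supp\mu$ itself as the alphabet $\cA$, and $q=\mu$. Lemma \ref{contr} still applies, since its proof does not need distinct letters to have distinct images in $G$. Let $V\subseteq\R^k$ be the span of the translation parts $z_a$ of the letters, and let $k'=\dim V$. For independent steps $\xi_i=(b_i,z_i)$, put $T_n=z_1+\dots+z_n$. Call a word of length $N$ \emph{balanced} if each letter $a$ occurs at most $e^{c/2}q(a)N$ times.

\begin{lem}\label{gauss}
Let $B\subseteq\R^k$ be a ball. There are a ball $B'$ and positive constants such that, for large $n,N$ and all $t\in V+B$,
\begin{align*}
\PP(t+T_n\in B)&\le C_1n^{-k'/2}e^{-c_1\|t\|^2/n},\\
\PP(t+T_N\in B',\ \xi_1\cdots\xi_N\text{ is balanced})&\ge c_2N^{-k'/2}e^{-C_2\|t\|^2/N}\qquad\text{if }\|t\|\le c_2N .
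\end{align*}
\end{lem}

\begin{proof}
By Stirling's formula, a given vector $u$ of letter counts has probability at most
\[
Cn^{-(|\cA|-1)/2}e^{-c'\|u-nq\|^2/n}.
\]
When $\|u-nq\|/n$ is small, a lower bound of the same form holds. Since $\mu$ is centered, the map $u\mapsto\sum u_az_a$ vanishes at $nq$ and sends the hyperplane $\sum u_a=n$ onto $V$. Its fiber over $v$ in this hyperplane has dimension $|\cA|-1-k'$, and the distance from this fiber to $nq$ is comparable to $\|v\|$.

Let $v$ be the point of $V$ nearest to $-t$, and sum over the integer points within a bounded distance of the fiber. This gives the upper bound. For the lower bound, take $n=N$ and keep only the points within $\sqrt N$ of the point of the fiber nearest to $Nq$. Their number is at least a constant times $N^{(|\cA|-1-k')/2}$, and they are balanced if $c_2$ is small.
\end{proof}

\begin{lem}\label{return}
There is a compact set $K\subseteq X$ with the following property. Let $N\ge4$, let $r(x)\ge e^{-cN/2}$, and let $b_1\cdots b_N$ be a uniform anagram of a balanced word. Then $b_1\cdots b_Nx\in K$ with probability at least $1/2$.
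\end{lem}

\begin{proof}
Let $q'\le e^{c/2}q$ be the vector of frequencies of the letters. The law of $\ell$ consecutive letters is at most $(1-\ell/N)^{-\ell}q'^{\otimes\ell}$, and the factor is at most $e^2$ when $\ell\le\sqrt N$. This law is also at most $(N+1)^{|\cA|}q'^{\otimes\ell}$, because our anagram class is the most likely one under $q'^{\otimes N}$. That factor is at most $(\ell^2+1)^{|\cA|}$ when $\ell\ge\sqrt N$.

So $x_n=b_{n+1}\cdots b_Nx$ is a $C_0$-chain, with $C_0$ independent of $N$, of $x$ and of the word. In Lemma \ref{contr}(i), fix $\rho<1$ with $C\rho^\delta\le1/2$. Outside the exceptional event, $r(x_0)<\rho$ would imply $r(x)<e^{-cN/2}$. We can take for $K$ the closure of $\{r\ge\rho\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cusp}]
Let $\nu$ be a stationary Radon measure, $B$ a ball, and $K'\subseteq X$ any compact set. Let $n$ be large in terms of $K'$. If the walk can go from $(x,t)$ to $K'\times B$ in $n$ steps, then $r(x)\ge M^{-2n}$, $t\in V+B$ and $\|t\|\le C_3n$, where $C_3$ depends only on $\mu$ and $B$.

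Choose an integer $L$, independent of $K'$, such that $e^{-cL/2}\le M^{-2}$, $C_3\le c_2L$ and $C_2\le c_1L$. Lemmas \ref{gauss} and \ref{return}, with $N=Ln$, give for all $(x,t)$
\[
\PP\big(\xi_1\cdots\xi_n(x,t)\in K'\times B\big)\le C_4\,\PP\big(\xi_1\cdots\xi_N(x,t)\in K\times B'\big),
\]
where $C_4=2C_1L^{k'/2}/c_2$. Integrating against $\nu$, we get $\nu(K'\times B)\le C_4\,\nu(K\times B')$. The right side is finite and does not depend on $K'$.
\end{proof}

\section{Conclusion}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem \ref{main}]
For $Y\in\cC$, let $Y^*$ be $Y$ minus the elements of $\cC$ that do not contain $Y$. The Borel sets $Y^*$ are pairwise disjoint and are permuted by $\Gamma$. Moreover $m_Y(Y^*)=1$.

Let $\nu$ be stationary with Radon projection. By Lemma \ref{repr} and Propositions \ref{torus} and \ref{simple}, each measure $\int\delta_x\,\varphi(t)\,d\nu(x,t)$ is a combination of the $m_Y$. Hence
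\[
\nu=\sum_{Y\in\cC}m_Y\otimes\eta_Y,\qquad\text{where }\eta_Y=\nu(Y^*\times\cdot\,).
\]
The map $\nu\mapsto\sum_Y\delta_Y\otimes\eta_Y$ is thus an isomorphism between the cones of stationary measures with Radon projection on $X\times Z$ and on $\cC\times Z$. The first cone is a face of the cone of all stationary Radon measures, so its extremal elements are its ergodic ones. An extremal element of the second cone is carried by $\Omega\times Z$ for a single $\Gamma$-orbit $\Omega$. Proposition \ref{finite} lists these elements, and they correspond to the measures $\nu_{\cO,\psi}$.
\end{proof}

\appendix
\section{Two counterexamples}

We show that two of the remaining hypotheses are needed.

\subsection{Cusps and drift}

Let $X=SL_2(\R)/SL_2(\Z)$. Let $q$ be any finitely supported Zariski dense probability measure, and let $\mu=q\otimes\delta_1$. The construction imitates that of Eisenstein series.

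Consider the measures on $\R^2\setminus\{0\}$ of the form $\rho^{-2}d\rho\otimes\omega$ in polar coordinates, with $\omega$ a finite measure on the circle. They form a cone with compact base, which is preserved by $SL_2(\R)$. By the Schauder--Tychonoff theorem, a nonzero element $\vartheta_0$ of this cone satisfies $q*\vartheta_0=\beta\vartheta_0$ for some $\beta>0$.

Let $m_v$ be the uniform probability measure on the closed horocycle of lattices that contain $v$ as a primitive vector. Put $\vartheta=\int m_v\,d\vartheta_0(v)$. Lattices in a compact set have no short vectors, so $\vartheta$ is Radon. It is infinite, has no atoms, and satisfies $q*\vartheta=\beta\vartheta$. So $\sum_{n\in\Z}\beta^n\,\vartheta\otimes\delta_n$ is a stationary Radon measure on $X\times\R$ that is not an average of the measures $\nu_{\cO,\psi}$.

\subsection{The Heisenberg group}

Let $a,b\in SL_2(\Z)$ generate a free group of rank two, and let $\mu$ be uniform on $\{a,b\}$. Let $\chi$ send $a$ and $b$ to the standard generators of the integer Heisenberg group $\mathcal H$. The free group acts on $\T^2\times\mathcal H$ by $g(x,h)=(gx,\chi(g)h)$.

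The set $P=\bigcup_n\Gamma a^{-n}$ is the disjoint union of $aP$ and $bP$. Write $|g|$ for the sum of the exponents of $g$. For every $x\in\T^2$, the measure
\[
\sum_{g\in P}2^{-|g|}\,\delta_{(gx,\chi(g))}
\]
is then stationary. For $g=wa^{-n}$, the element $\chi(g)$ determines $|g|$, the number of letters $b$ in $w$, and the number of pairs in which an $a$ precedes a $b$. This leaves finitely many choices for $g$, so the measure is Radon. For irrational $x$ it is atomic and gives no mass to rational points. The dichotomy of Theorem A therefore fails.

\end{document}
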